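# Non-Standard Higgs Decays without Fine-Tuning in $U(1)$ Extensions of the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $E_6$ inspired $U(1)_N$ extension of the MSSM with singlets $S$, $\overline S$ and $\phi$, branching ratios above 1% for the Higgs decay $h_1\to A_1A_1$ have been obtained only by tuning the pseudoscalar mass at the per cent level, and only for $Z'$ masses that are now excluded. We remove both restrictions without enlarging the model. An exact tree-level expression for the $h_1A_1A_1$ coupling shows how the rate is limited by the tuning when all trilinear soft couplings are of TeV size. It also identifies a region where every contribution to $m_{A_1}^2$ is positive, so that nothing cancels, and where the coupling stays finite for arbitrarily heavy $Z'$. We give points with branching ratios of 1.3–3.5% and $M_{Z'}=5.9$–$11.9$ TeV. They need small singlet trilinear couplings. For the best point these are radiatively stable to within a factor of about three, provided that the soft terms arise near 100 TeV and the $U(1)_N$ gaugino mass is small.

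## 1 Introduction

Dilepton searches at the LHC require the $Z'$ bosons of $E_6$ inspired models to be heavier than about 4.5 TeV [1, 2]. In a supersymmetric (SUSY) model such a mass can exceed the sparticle masses if the extra $U(1)$ is broken along a $D$-flat direction by two oppositely charged singlets $S$ and $\overline S$. A coupling $\sigma\phi S\overline S$ to a gauge singlet $\phi$ stabilises this direction. It also leaves an approximate Peccei–Quinn (PQ) symmetry, and hence possibly a light pseudoscalar $A_1$.

Athron, Mühlleitner, Nevzorov and Williams [3, 4] studied the decay of the 125 GeV Higgs boson $h_1$ into $A_1A_1$ in this model. Near the PQ limit they found branching ratios below $10^{-4}$. With stronger PQ breaking they reached 1.7%, 8% and 21%, but had to tune $m_{A_1}$ at the level of 1%. These three points have $M_{Z'}\simeq3$ TeV. Their one point with $M_{Z'}\simeq 6$ TeV has a branching ratio of $1.4\cdot10^{-5}$. We know of no later improvement for this model.

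More is known in the Next-to-Minimal Supersymmetric Standard Model (NMSSM); see [5] for a review. Dobrescu and Matchev [6] showed that an approximate $R$ symmetry gives a light pseudoscalar. They used polar field variables to explain why its coupling to the Higgs boson falls as the inverse square of the singlet vacuum expectation value (VEV). Dermíšek and Gunion [7] found that $|A_\kappa|\ll|A_\lambda|$ gives large branching ratios with mild tuning, for a Higgs mass near 100 GeV and $m_{A_1}<2m_b$; see also [8]. We take from these papers the polar variables and the idea of an $R$ symmetry that is broken mainly in the doublet sector. Light pseudoscalars in a related $U(1)'$ model were considered in [9].

The NMSSM results do not carry over directly. Here the decay constant exceeds 10 TeV, there is a further trilinear coupling $A_\sigma$, and the $R$-symmetric vacuum is unstable for the couplings used in [3].

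In this article we obtain three results.

1. An exact two-term formula for the $h_1A_1A_1$ coupling, Eq. (13).
2. Upper bounds on this coupling in terms of the fine-tuning and of $M_{Z'}$, Eqs. (16) and (18). They account for the pattern seen in [3].
3. A region with no cancellation in $m_{A_1}^2$, in which the coupling, Eq. (23), does not decouple with $M_{Z'}$.

The third is our main result. It rests on dropping the assumption of [3] that all soft parameters are of TeV size.

Section 2 specifies the model and section 3 treats its Higgs sector. The decay is analysed in section 4, and section 5 contains our conclusions. Appendix A collects the mixing angles and masses needed for the benchmark points.

## 2 The $E_6$ inspired SUSY model

We use the model of [3], which is based on the constructions of [10, 11]. Its gauge group is that of the Standard Model (SM) times $U(1)_N$. A discrete $\tilde Z_2^H$ symmetry singles out $H_u$, $H_d$, $S$, $\overline S$ and $\phi$ as the Higgs fields. The relevant part of the superpotential is

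$$
W=\lambda S(H_uH_d)-\sigma\phi S\overline S+\frac\kappa3\phi^3+\frac\mu2\phi^2+\Lambda\phi+\kappa_iSD_i\overline D_i+\lambda_\alpha S(H^d_\alpha H^u_\alpha)+\dots\tag{1}
$$

Here $D_i,\overline D_i$ are three pairs of exotic quarks and $H^{u,d}_\alpha$ are two pairs of inert doublets. The other exotic Yukawa couplings are neglected, as in the benchmarks of [3]. The $U(1)_N$ charges of $H_d,H_u,S,\overline S$ are $(-3,-2,5,-5)/\sqrt{40}$, and we take $g_1'Q_S=0.371$ in line with [3]. All parameters are real.

Two global symmetries matter below. The PQ symmetry rotates $\phi$ and $\overline S$ oppositely and is exact for $\kappa=\mu=\Lambda=0$. For $\mu=\Lambda=0$ and any $\kappa$ there is an $R$ symmetry under which $\phi$, $S$ and $\overline S$ have equal charges. It is broken by the trilinear soft couplings and the gaugino masses.

## 3 The Higgs Sector

### 3.1 The Higgs Potential

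The neutral Higgs fields $\Phi_k=(\phi,S,\overline S,H_u^0,H_d^0)$ have the potential

$$
\begin{aligned}
V={}&\lambda^2|S|^2\big(|H_u^0|^2+|H_d^0|^2\big)+|\lambda H_u^0H_d^0+\sigma\phi\overline S|^2+\sigma^2|\phi S|^2\\
&+|\kappa\phi^2+\mu\phi+\Lambda-\sigma S\overline S|^2+V_D+\sum_km_k^2|\Phi_k|^2+\delta\lambda\,|H_u^0|^4\\
&+\Big[-\lambda A_\lambda SH_u^0H_d^0-\sigma A_\sigma\phi S\overline S+\frac\kappa3A_\kappa\phi^3+\frac{B\mu}2\phi^2+\xi\Lambda\phi+\text{h.c.}\Big].
\end{aligned}\tag{2}
$$

The signs agree with the minimisation conditions of [3]. The $D$-terms $V_D$ depend only on the $|\Phi_k|^2$. The coupling $\delta\lambda$ represents the leading top/stop correction and is fixed by $m_{h_1}=125$ GeV. "Tree level" will always mean the potential (2).

Write $\Phi_k=\rho_ke^{i\vartheta_k}/\sqrt2$. In the vacuum $\vartheta_k=0$ and $\rho_k=(\varphi,s_1,s_2,v_2,v_1)$, all positive. We set

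$$
\tan\beta=\frac{v_2}{v_1},\quad \tan\theta=\frac{s_2}{s_1},\quad v^2=v_1^2+v_2^2=(246\text{ GeV})^2,\quad s^2=s_1^2+s_2^2,
$$

so that $M_{Z'}\simeq g_1'Q_Ss$. The soft masses $m_k^2$ are traded for the VEVs. We also define

$$
\mu_{\rm eff}=\frac{\lambda s_1}{\sqrt2},\qquad Y=-\frac{\sigma\varphi}{\sqrt2}\tan\theta,\qquad m_P^2=\frac{2\mu_{\rm eff}(A_\lambda+Y)}{\sin2\beta}.\tag{3}
$$

The mass of the heavy Higgs doublet is approximately $m_P$.

The phases enter $V$ only through the combinations

$$
\alpha=\vartheta_\phi,\qquad\eta=\vartheta_S+\vartheta_{\overline S},\qquad\chi=\vartheta_S+\vartheta_u+\vartheta_d,\qquad\psi=\alpha+\eta .\tag{4}
$$

The phase-dependent part of the potential has the form

$$
-\sum_Ic_I(\rho)\cos(n_I\cdot\vartheta),\qquad c_I\propto\prod_k\rho_k^{\,d_{Ik}} .\tag{5}
$$

For $\mu=\Lambda=0$ there are five terms, listed in Table 1. Nonzero $\mu$ and $\Lambda$ add terms that contain singlets only. In every term the three singlet exponents $d_{Ik}$ form a vector of length at most 3.

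| $I$ | $n_I\cdot\vartheta$ | $c_I$ |
|---|---|---|
| $\lambda$ | $\chi$ | $\lambda A_\lambda s_1v_1v_2/\sqrt2=\mu_{\rm eff}A_\lambda v_1v_2$ |
| $F$ | $\chi-\psi$ | $-\lambda\sigma\varphi s_2v_1v_2/2=\mu_{\rm eff}Yv_1v_2$ |
| $\sigma$ | $\psi$ | $\sigma A_\sigma\varphi s_1s_2/\sqrt2=-YA_\sigma s_1^2$ |
| $\sigma\kappa$ | $2\alpha-\eta$ | $\sigma\kappa\varphi^2s_1s_2/2$ |
| $\kappa$ | $3\alpha$ | $-\kappa A_\kappa\varphi^3/(3\sqrt2)$ |

*Table 1: The phase-dependent terms of the potential for $\mu=\Lambda=0$.*

### 3.2 The Light Pseudoscalar and its Fine-Tuning

Let $a_k$ be the normalised components of $A_1$ along $\sqrt2\,\mathrm{Im}\,\Phi_k$, and put $q_k=a_k/\rho_k$. From now on $\alpha,\eta,\chi,\psi$ denote the combinations (4) evaluated on $q$. By Eq. (5) the eigenvalue equation is

$$
\sum_Ic_I\,(n_I\cdot q)\,n_{Ik}=m_{A_1}^2\rho_k^2q_k .\tag{6}
$$

Contracting with $q_k$ splits the mass into one contribution from each term:

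$$
m_{A_1}^2=\sum_Im_I^2,\qquad m_I^2=c_I(n_I\cdot q)^2 .\tag{7}
$$

We measure the cancellation in this sum by

$$
\Delta=\frac1{m_{A_1}^2}\sum_I|m_I^2|\ \ge1 .\tag{8}
$$

This measure is conservative. First-order perturbation theory gives $\partial m_{A_1}^2/\partial\ln|c_I|=m_I^2$, and each $c_I$ is at most linear in each Lagrangian parameter $p$. At fixed VEVs, every Barbieri–Giudice sensitivity [12] therefore obeys $|\partial\ln m_{A_1}^2/\partial\ln p|\le\Delta$. This includes the sensitivity to $A_\kappa$ studied in [3]. At their point BMA, their approximate mass formula gives an $A_\kappa$ term of about $200\,m_{A_1}^2$.

The doublet components of $A_1$ can be eliminated exactly. Put $t=q_u+q_d$ and $N=v_1^2v_2^2/v^2$, so that $c_\lambda+c_F=m_P^2N$. Orthogonality to the hypercharge Goldstone direction gives $v_2^2q_u=v_1^2q_d=Nt$. The doublet fraction of $A_1$ is then $a_D^2\equiv a_u^2+a_d^2=Nt^2$.

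The doublet rows of Eq. (6) read $c_\lambda\chi+c_F(\chi-\psi)=m_{A_1}^2Nt$. Since $\chi=t+q_S$, they give

$$
|a_D|=\frac{v\sin2\beta}{2\,(1-m_{A_1}^2/m_P^2)}\left|\frac{Y\psi}{A_\lambda+Y}-q_S\right| .\tag{9}
$$

Next we complete the square:

$$
c_\lambda\chi^2+c_F(\chi-\psi)^2=\hat c\,\psi^2+\frac{[c_\lambda\chi+c_F(\chi-\psi)]^2}{c_\lambda+c_F},\qquad
\hat c=\frac{c_\lambda c_F}{c_\lambda+c_F}=\frac{\mu_{\rm eff}^2A_\lambda Yv^2}{m_P^2}.\tag{10}
$$

On the eigenvector this becomes

$$
m_\lambda^2+m_F^2=\hat c\,\psi^2+\frac{m_{A_1}^4}{m_P^2}\,a_D^2 .\tag{11}
$$

The term $\hat c\psi^2$ is the part of $m_{A_1}^2$ generated by electroweak symmetry breaking. Its NMSSM counterpart appears in [7]. It involves the same phase $\psi$ as the $A_\sigma$ term, and this will be important below.

## 4 Non-Standard Higgs Decays

### 4.1 The $h_1A_1A_1$ Coupling

We define $G$ by $\mathcal L=-G\,h_1A_1A_1$, so that

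$$
\Gamma(h_1\to A_1A_1)=\frac{G^2}{8\pi m_{h_1}}\sqrt{1-\frac{4m_{A_1}^2}{m_{h_1}^2}} .\tag{12}
$$

We take 4.1 MeV for the SM Higgs width. For $m_{A_1}=50$ GeV, a branching ratio of 1% then requires $|G|\simeq0.47$ GeV.

Let $e_k$ be the normalised components of $h_1$ and put $w_k=e_k/\rho_k$. Write $\Phi_k=(x_k+iy_k)/\sqrt2$. To second order in $y$ the modulus is $x_k+y_k^2/2x_k$ and the phase is $y_k/x_k$. With $U$ the potential at zero phases,

$$
V=U(x)+\sum_k\frac{y_k^2}{2x_k}\,\partial_kU(x)+\frac12\sum_Ic_I(x)\Big(\sum_kn_{Ik}\frac{y_k}{x_k}\Big)^2+O(y^4).
$$

Now insert $x_k=\rho_k(1+w_kh_1)$ and $y_k=\rho_kq_kA_1$, and collect the coefficient of $h_1A_1^2$. There are three contributions.

- Because $h_1$ is a mass eigenstate, $\partial_kU=m_{h_1}^2e_kh_1+O(h_1^2)$. The second term of $V$ thus gives $\frac12m_{h_1}^2\sum_ka_k^2w_k$.
- Varying $c_I(x)$ gives $\frac12\sum_Im_I^2\,(d_I\cdot w)$.
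- Varying $1/x_k$ in the last term gives $-\sum_{I,k}c_I(n_I\cdot q)\,n_{Ik}q_kw_k$. By Eq. (6) this equals $-m_{A_1}^2\sum_ka_k^2w_k$.

Their sum is

$$
\boxed{\;G=\Big(\frac{m_{h_1}^2}2-m_{A_1}^2\Big)\sum_ka_k^2w_k+\frac12\sum_Im_I^2\,(d_I\cdot w)\;}\tag{13}
$$

This holds for all values of the parameters in Eq. (2). As a check, take a single singlet with a symmetry-breaking term linear or quadratic in the field. Eq. (13) then gives the familiar couplings $(m_{h_1}^2-m_{A_1}^2)w/2$ and $m_{h_1}^2w/2$, respectively.

For the doublets $w_{u,d}=R_{u,d}/v$, where $R_{u,d}$ are the couplings of $h_1$ to up- and down-type fermions in SM units. Define

$$
R=\max(|R_u|,|R_d|),\qquad\varepsilon^2=e_\phi^2+e_S^2+e_{\overline S}^2,\qquad\rho_{\min}=\min(\varphi,s_1,s_2).
$$

Assume $m_{A_1}<m_{h_1}/2$ and $m_P>m_{A_1}$.

The singlet part of the first sum in Eq. (13) is at most $\varepsilon/\rho_{\min}$ in magnitude. By the Cauchy–Schwarz inequality, the singlet part of each $d_I\cdot w$ is at most $3\varepsilon/\rho_{\min}$.

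The doublet part of the first sum is at most $Ra_D^2/v$. The doublet part of the second term is $(R_u+R_d)(m_\lambda^2+m_F^2)/2v$. Using Eq. (11) and $m_{A_1}^4/m_P^2<m_{A_1}^2$, we obtain

$$
G=\frac{R_u+R_d}{2v}\,\hat c\,\psi^2+G',\tag{14}
$$

$$
|G'|\le\frac{\varepsilon}{\rho_{\min}}\Big[\frac{m_{h_1}^2}2+\Big(\frac32\Delta-1\Big)m_{A_1}^2\Big]+\frac{R\,a_D^2\,m_{h_1}^2}{2v}.\tag{15}
$$

### 4.2 Upper Bounds on the Branching Ratio

Let $A_\sigma\neq0$. Then $\hat c\psi^2=r\,m_\sigma^2$ with $r=\hat c/c_\sigma$. Since $|m_\sigma^2|\le\Delta m_{A_1}^2$, Eq. (14) implies

$$
|G|\le|G'|+R\,|r|\,\Delta\,\frac{m_{A_1}^2}v,\qquad r=-\frac{\mu_{\rm eff}}{A_\sigma}\,\frac{A_\lambda}{A_\lambda+Y}\,\frac{v^2\sin2\beta}{2s_1^2}.\tag{16}
$$

The coupling can thus grow at most linearly with $\Delta$.

Suppose that all mass parameters are of TeV size and $\tan\beta\simeq10$, as in [3]. Then $r$ is typically of order $10^{-4}$, and Eq. (9) gives $|a_D|\lesssim0.01$. The $Z'$ limit requires $s\ge12$ TeV, so $\rho_{\min}\ge8.5$ TeV when the three singlet VEVs are comparable. With these values, $R\simeq1$ and $m_{A_1}=50$ GeV,

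$$
|G|\lesssim\big[\varepsilon\,(0.63+0.44\,\Delta)+0.001\,\Delta+0.004\big]\text{ GeV}.\tag{17}
$$

For $\varepsilon\le0.03$, a branching ratio of 1% needs $\Delta\gtrsim30$. Even for $\varepsilon=0.2$, which lowers all Higgs signal rates by 4%, $\Delta=1$ allows less than 0.25%.

In the PQ limit there is a bound that does not depend on $\varphi$. All $m_I^2$ vanish there, and $\psi=\chi=0$. Orthogonality to the $U(1)_N$ Goldstone direction gives, up to corrections of relative order $v^2/s^2$,

$$
(q_\phi,q_S,q_{\overline S})=\frac{(1,-\sin^2\theta,-\cos^2\theta)}{\sqrt{\varphi^2+z}},\qquad z=s^2\sin^2\theta\cos^2\theta .
$$

The singlet part of $\sum_ka_k^2w_k$ is therefore

$$
\frac{\varphi e_\phi+s_1\sin^4\theta\,e_S+s_2\cos^4\theta\,e_{\overline S}}{\varphi^2+z}.
$$

By Cauchy–Schwarz its magnitude is at most $\varepsilon K/(\varphi^2+z)$, where $K^2=\varphi^2+z-3z^2/s^2$. Moreover $\varphi^2+z=K^2+3z^2/s^2\ge2\sqrt3\,Kz/s$. The doublet part follows from $a_D^2=Nq_S^2\le N\tan^2\theta/s^2$. Hence

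$$
|G|\le\frac{m_{h_1}^2\,\varepsilon}{\sqrt3\,s\sin^22\theta}+\frac{R\,m_{h_1}^2v\sin^22\beta\tan^2\theta}{8s^2}.\tag{18}
$$

Along the $D$-flat direction, with $M_{Z'}\ge4.5$ TeV and $\varepsilon\le0.2$, the branching ratio in the PQ limit is below 0.2%. Eq. (18) makes quantitative the order-of-magnitude estimate given in [3].

### 4.3 Scenarios without Fine-Tuning

The bound (16) becomes weak when $A_\sigma$ is small. We therefore keep $\mu=\Lambda=0$, as in [3], set $\tan\theta=1$, and choose

$$
\lambda>0,\qquad A_\lambda>0,\qquad\sigma<0,\qquad\kappa/\sigma>\tfrac12,\qquad A_\sigma\le0,\qquad A_\kappa\ge0 .\tag{19}
$$

Then $Y>0$ and all five coefficients in Table 1 are non-negative. This has two exact consequences. First, vanishing phases minimise the potential for all values of the moduli. Second, every $m_I^2$ is non-negative, so

$$
\Delta=1 .\tag{20}
$$

It remains to show that the vacuum is locally stable, that $A_1$ is light and that $G$ is large. We hold $\lambda,\sigma,\kappa,\beta,\varphi/s$ and $A_\lambda/s$ fixed, take $A_\sigma,A_\kappa=O(v^2/s)$, and expand in $v/s$.

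We begin with the CP-even sector, in the basis of [3]:

- $S_1$ and $S_2$ are the odd and even combinations of $\mathrm{Re}\,S$ and $\mathrm{Re}\,\overline S$;
- $S_3$ is the real part of $\phi$;
- $S_4$ and $S_5$ are the heavy and the SM-like doublet directions.

At order $s^2$ the nonzero entries of the mass matrix are $M_{44}^2=m_P^2$ and

$$
M_{11}^2=M_{Z'}^2-\frac{\sigma^2s^2}2+\sigma\kappa\varphi^2,\qquad
\begin{pmatrix}M_{22}^2&M_{23}^2\\M_{23}^2&M_{33}^2\end{pmatrix}
=\begin{pmatrix}\sigma^2s^2/2&\sigma(\sigma-\kappa)\varphi s\\\sigma(\sigma-\kappa)\varphi s&2\kappa^2\varphi^2\end{pmatrix}.\tag{21}
$$

The determinant of the $2\times2$ block is $\sigma^3(2\kappa-\sigma)\varphi^2s^2$. It is positive precisely when $\kappa/\sigma>1/2$. The benchmarks of [3] have $\kappa/\sigma\le0.3$, so this vacuum cannot be reached from them by lowering $A_\sigma$ and $A_\kappa$.

We also require $M_{11}^2>0$, which holds for instance if $|\sigma|<0.5$. Four CP-even states then have positive squared masses of order $s^2$. The fifth is $h_1$, whose mass is set by $\delta\lambda$. The singlet–doublet entries are $O(vs)$ and $M_{45}^2=O(v^2)$. Therefore $\varepsilon=O(v/s)$ and $R_{u,d}=1+O(v^2/s^2)$. The charged Higgs boson has squared mass $m_P^2+O(v^2)>0$.

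By Eq. (10), the CP-odd quadratic form is

$$
\Big\{c_{\sigma\kappa}(2\alpha-\eta)^2+m_P^2N\Big(\chi-\frac{Y\psi}{A_\lambda+Y}\Big)^2\Big\}+\Big\{(c_\sigma+\hat c)\,\psi^2+9c_\kappa\alpha^2\Big\}.
$$

The first brace gives two pseudoscalars the squared masses $\sigma\kappa f^2$ and $m_P^2$ at leading order, where $f^2=\varphi^2+s^2$. Apart from the gauge modes it has one null vector. Up to relative corrections $O(v^2/s^2)$, this vector has

$$
q_\phi=q_S=q_{\overline S}=\frac1f,\qquad\psi=\frac3f .
$$

The second brace contributes only $O(v^2)$ to the mass matrix, so first-order perturbation theory applies. It gives $m_{A_1}^2=9(\hat c+c_\sigma+c_\kappa)/f^2$, that is

$$
m_{A_1}^2=G_0\,v+\frac{9Y|A_\sigma|s^2}{2f^2}+\frac{3|\kappa|A_\kappa\varphi^3}{\sqrt2f^2},\qquad G_0\equiv\frac{9\hat c}{f^2v}.\tag{22}
$$

Finally, Eq. (9) gives $a_D=O(v/s)$, so Eq. (15) gives $G'=O(v^3/s^2)$. Eq. (14) then yields

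$$
\boxed{\;G=G_0\Big[1+O\Big(\frac{v^2}{s^2}\Big)\Big],\qquad G_0=\frac{9\,v\sin2\beta}{2}\;\frac{\mu_{\rm eff}}{\varphi^2+s^2}\;\frac{A_\lambda Y}{A_\lambda+Y}\;}\tag{23}
$$

The ratio $G_0/v$ depends only on the dimensionless quantities that were held fixed. The branching ratio therefore has a nonzero limit as $M_{Z'}\to\infty$, with $\Delta=1$ throughout.

The reason is that the part $G_0v$ of $m_{A_1}^2$ is proportional to $v^2$. It couples to $h_1$ with the factor $1/v$, whereas the singlet terms couple with $\varepsilon/\rho_{\min}$. Since $G_0$ does not depend on $A_\sigma$ or $A_\kappa$, these two parameters can set $m_{A_1}$ anywhere above $\sqrt{G_0v}$.

### 4.4 Benchmark Points

Table 2 lists four points. All have

$$
\mu_{\rm eff}=1\text{ TeV},\qquad\kappa=\sigma,\qquad A_\lambda=Y,\qquad A_\kappa=0,\qquad m_{A_1}=50\text{ GeV}.
$$

The two equalities between parameters only simplify the formulas. Every entry follows by direct substitution into Eqs. (3), (12), (15), (22), (23), (25), (26) and (A.1).

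| | RA | RB | RC | RD |
|---|---|---|---|---|
| $\tan\beta$ | 5 | 5 | 10 | 5 |
| $s$ [TeV] | 16 | 16 | 16 | 32 |
| $\varphi$ [TeV] | 8 | 12 | 12 | 16 |
| $\lambda$ | 0.125 | 0.125 | 0.125 | 0.0625 |
| $\sigma=\kappa$ | −0.141 | −0.189 | −0.377 | −0.283 |
| $A_\lambda=Y$ [TeV] | 0.8 | 1.6 | 3.2 | 3.2 |
| $A_\sigma$ [GeV] | −0.82 | −0.50 | −0.25 | −0.21 |
| $M_{Z'}$ [TeV] | 5.9 | 5.9 | 5.9 | 11.9 |
| $m_P$ [TeV] | 2.88 | 4.08 | 8.04 | 5.77 |
| $\varepsilon$ | 0.011 | 0.006 | 0.005 | 0.004 |
| $G_0$ [GeV] | 0.532 | 0.852 | 0.877 | 0.532 |
| bound (15) on $G'$ [GeV] | 0.013 | 0.005 | 0.005 | 0.003 |
| $BR(h_1\to A_1A_1)$ | **1.3%** | **3.3%** | **3.5%** | **1.3%** |
| $\Delta$ | **1** | **1** | **1** | **1** |
| $\delta_H$ | 1.3 | 3.7 | 12 | 4.2 |
| $\delta_D$ | 1.8 | 2.9 | 5.8 | 1.8 |

*Table 2: Benchmark points. The last two rows are the loop corrections of section 4.5, in units of $m_{A_1}^2$.*

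At all four points $R_{u,d}$ differ from one by less than 0.5%, so $G_0$ reproduces the tree-level coupling to within 3%. Loop corrections to $G$ other than $\delta\lambda$ are not included.

Point RC has the same $s$, $\varphi$ and $\tan\beta$ as the point BME of [3]. Its branching ratio is about 2500 times larger, and the 1% tuning of BME is absent. Larger rates cost no tree-level tuning either. Tripling $A_\lambda$, $\sigma$ and $\kappa$ in RB, with $A_\sigma$ refitted, gives $G_0=2.55$ GeV and a branching ratio of 23%, still with $\Delta=1$. This exceeds the largest value in [3], and it is excluded by the data.

The points of Table 2 lie below the limit of about 12% on undetected Higgs decays [13]. They also lie below the ATLAS limits on $h\to aa\to4b$, which range from 4% to 25% [14]. Their signal strengths are close to $1-BR$, in agreement with the measured value $1.014^{+0.055}_{-0.053}$ [15].

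The pseudoscalar couples to $b$ quarks and $\tau$ leptons with strength $m_{b,\tau}\sin^2\beta/2f$. This gives a width of at least about $10^{-8}$ GeV, so its decays are prompt. It also decays to gluons through loops of exotic quarks, which reduces the $4b$ signal.

### 4.5 Radiative Corrections

The points above have $|A_\sigma|\ll A_\lambda$, and we must ask whether loops respect this hierarchy. The general one-loop renormalisation group equations [16] give

$$
\begin{aligned}
16\pi^2\frac{dA_\sigma}{d\ln Q}&=4\lambda^2A_\lambda+6\sum_i\kappa_i^2A_i+4\sum_\alpha\lambda_\alpha^2A_\alpha+8g_1'^2Q_S^2M_1'+6\sigma^2A_\sigma+4\kappa^2A_\kappa,\\
16\pi^2\frac{dA_\kappa}{d\ln Q}&=6\sigma^2A_\sigma+12\kappa^2A_\kappa,\qquad\quad
16\pi^2\frac{dA_i}{d\ln Q}=\frac{32}3g_3^2M_3+\dots
\end{aligned}\tag{24}
$$

Here $A_i$ and $A_\alpha$ are the trilinear couplings of the exotic quarks and inert doublets. $M_3$ and $M_1'$ are the gluino and $U(1)_N$ gaugino masses. The TeV-size sources reach $A_\sigma$ only through the small couplings $\lambda^2$, $\kappa_i^2$ and $\lambda_\alpha^2$, and they reach $A_\kappa$ only through $A_\sigma$.

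Suppose that the soft terms are generated at a scale $M_*$, where $A_i$ and $A_\alpha$ are negligible. We integrate Eq. (24) in the leading logarithmic approximation and insert the shift of $A_\sigma$ into Eq. (22). In units of $m_{A_1}^2$, the Higgs doublets contribute

$$
\delta_H=\frac{9Ys^2}{2f^2m_{A_1}^2}\,\frac{\lambda^2A_\lambda}{4\pi^2}\,\ln\frac{M_*}{m_P}.\tag{25}
$$

The gluino, acting through exotic squarks of mass $m_{\tilde D}$, contributes

$$
\delta_D=\frac{9Ys^2}{2f^2m_{A_1}^2}\,\frac{32\,g_3^2|M_3|\sum_i\kappa_i^2}{(16\pi^2)^2}\,\ln^2\frac{M_*}{m_{\tilde D}}.\tag{26}
$$

Table 2 uses $M_*=100$ TeV, $m_{\tilde D}=10$ TeV, $g_3^2|M_3|=2.2$ TeV and exotic quark masses $\kappa_is/2=1.5$ TeV. For wino and inert higgsino masses near 1 TeV, the inert doublets contribute about ten times less than $\delta_D$.

At point RA each correction is of the size of $m_{A_1}^2$ itself. If the two add, a cancellation of one part in three is needed. The corresponding factors for RB, RC and RD are about 7, 18 and 6. They should be compared with the factor of about 200 that is present at BMA already at tree level.

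The gaugino term shifts $A_\sigma$ by about $0.02\,M_1'$. Thus $M_1'$ should not exceed 10–40 GeV, depending on the point. This choice is radiatively stable. Neglecting kinetic mixing, $M_1'$ is renormalised multiplicatively at one loop, and the two-loop gluino contribution is a few GeV. No light fermion results, because this gaugino has a Dirac mass of order $M_{Z'}$.

These are leading-logarithm estimates, and they rely on a low $M_*$. If the soft terms arise at the unification scale with generic values, $A_\sigma$ is driven far above 1 GeV and the tuning returns.

## 5 Conclusions

We have shown that an observable rate for $h_1\to A_1A_1$ in the $U(1)_N$ extension of the MSSM requires neither a tuned pseudoscalar mass nor a light $Z'$.

The exact coupling (13) explains why earlier scenarios needed tuning. With TeV-size $A_\sigma$ and large singlet VEVs, the coupling is suppressed by $\varepsilon/\rho_{\min}$ and grows at most linearly with the cancellation in $m_{A_1}^2$. In the PQ limit the branching ratio is below 0.2% for allowed $Z'$ masses and $\varepsilon\le0.2$.

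For $\kappa/\sigma>1/2$ and small $A_\sigma$ and $A_\kappa$ the situation is different. With the signs (19) every contribution to $m_{A_1}^2$ is positive, and the coupling (23) does not decouple with $M_{Z'}$. We gave points with branching ratios of 1.3–3.5% and $Z'$ masses up to 11.9 TeV. The only earlier point with an allowed $Z'$ mass had a branching ratio of order $10^{-5}$.

The statements on tuning concern $m_{A_1}$. As in [3], the electroweak scale itself remains tuned, and we have established local rather than global stability of the vacuum. Keeping the loop-level tuning mild requires a low scale of SUSY-breaking mediation and a small $U(1)_N$ gaugino mass. We have not constructed a mediation model with these properties.

## Appendix A: Mixing Angles and Heavy Masses

Take $\kappa=\sigma$ and $\tan\theta=1$, and put $X=|\sigma|s/\sqrt2$. The singlet block (21) is then diagonal:

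$$
M_{11}^2=M_{Z'}^2-X^2+2Y^2,\qquad M_{22}^2=X^2,\qquad M_{33}^2=4Y^2 .
$$

All three entries exceed $(1.5\text{ TeV})^2$ at every point of Table 2. Differentiating Eq. (2) gives the entries that mix the singlets with the SM-like direction:

$$
\begin{aligned}
M_{15}^2&=\frac vs\Big[-\frac{2+\cos^2\beta}{5}\,M_{Z'}^2+2\mu_{\rm eff}^2-\mu_{\rm eff}(A_\lambda-Y)\sin2\beta\Big],\\
M_{25}^2&=\frac vs\Big[2\mu_{\rm eff}^2-\mu_{\rm eff}(A_\lambda+Y)\sin2\beta\Big],\qquad
M_{35}^2=-\frac v\varphi\,\mu_{\rm eff}Y\sin2\beta .
\end{aligned}
$$

To first order in $v/s$, the singlet fraction of $h_1$ is

$$
\varepsilon^2=\sum_{i=1}^3\Big(\frac{M_{i5}^2}{M_{ii}^2-m_{h_1}^2}\Big)^2 .\tag{A.1}
$$

At RA, for example, the three singlet components of $h_1$ are $0.0056$, $-0.0084$ and $0.0037$.

Mixing with the heavy doublet gives the usual decoupling result $R_d-1\simeq(m_{h_1}^2+M_Z^2)/m_P^2\lesssim0.003$ at large $\tan\beta$. The deviation of $R_u$ from one is smaller by a factor $\tan^2\beta$.

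The neutralino mass matrix of [3] contains two singlino states with mass eigenvalues $-Y/2\pm\sqrt{X^2+9Y^2/4}$. Their magnitudes are at least 1.6 TeV in Table 2. Two further states have masses of order $M_{Z'}$. For bino and wino masses above 1 TeV the lightest ordinary neutralino is therefore a higgsino, as in [3].

## References

[1] CMS Collaboration, arXiv:2103.02708.

[2] M. G. Belyakova and R. B. Nevzorov, arXiv:2605.15316.

[3] P. Athron, M. Mühlleitner, R. Nevzorov and A. G. Williams, JHEP **01** (2015) 153, arXiv:1410.6288.

[4] P. Athron, M. Mühlleitner, R. Nevzorov and A. G. Williams, arXiv:1602.04453.

[5] D. Curtin et al., Phys. Rev. D **90** (2014) 075004, arXiv:1312.4992.

[6] B. A. Dobrescu and K. T. Matchev, JHEP **09** (2000) 031, hep-ph/0008192.

[7] R. Dermíšek and J. F. Gunion, Phys. Rev. D **75** (2007) 075019, hep-ph/0611142.

[8] D. E. Morrissey and A. Pierce, Phys. Rev. D **78** (2008) 075029, arXiv:0807.2259.

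[9] T. Han, P. Langacker and B. McElrath, Phys. Rev. D **70** (2004) 115006, hep-ph/0405244.

[10] S. F. King, S. Moretti and R. Nevzorov, Phys. Rev. D **73** (2006) 035009.

[11] R. Nevzorov, Phys. Rev. D **87** (2013) 015029.

[12] R. Barbieri and G. F. Giudice, Nucl. Phys. B **306** (1988) 63.

[13] ATLAS Collaboration, Nature **607** (2022) 52, arXiv:2207.00092.

[14] ATLAS Collaboration, Phys. Rev. D **112** (2025) 072005, arXiv:2507.01165.

[15] CMS Collaboration, arXiv:2602.18611.

[16] S. P. Martin and M. T. Vaughn, Phys. Rev. D **50** (1994) 2282.
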